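# Nesting and synchronization in complex quadratic networks of arbitrary architecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a complex quadratic network, each node has its own Mandelbrot set, and nodes with identical sets form a synchronization cluster. Rădulescu, Evans, Augustin, Cooper, Nakuci and Muldoon proposed, mainly from simulations, that the clusters are governed by the wiring of the network. We determine to what extent this is true.

For every directed graph, and for all signed weights outside a proper algebraic set, we prove that the node-wise sets are nested along directed paths. Hence every strongly connected component is synchronized. Each node driven by a cycle also has its own escape radius, even when the weight matrix is singular. For generic positive weights we find sharp bounds on the number of clusters, and we characterize the graphs whose clustering does not depend on the weights.

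The exceptional set cannot be dropped. Nonnegative networks with at most three nodes are always nested, but there are four-node networks with all weights positive that fail to synchronize. Finally, we prove synchronization for sufficiently dense random networks with unit weights, and we identify the clusters of a generic thresholded connectome at every threshold.

## 1 Introduction

### 1.1 Background on connectivity and network dynamics

A basic question about a dynamic network is how much of its long-term behavior can be read from its graph. Synchronization is a natural test case. Nodes that exchange information in both directions might be expected to share the same fate, and a driven node to inherit the instabilities of its drivers.

Neither expectation is automatic. A node sees only a weighted sum of its inputs, and large inputs may cancel. To deduce synchronization from the graph, one must show that such cancellations cannot go on forever.

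### 1.2 Complex quadratic networks and their Mandelbrot sets

A *complex quadratic network* (CQN) with identical nodes is the iteration

$$z(t+1)=F(z(t))=(Wz(t))^2+c\mathbf 1,\qquad z(t)\in\mathbb C^n .$$

Squares are taken componentwise, $c\in\mathbb C$, and the real entry $W_{kl}$ is the weight of the edge $l\to k$. The *critical orbit* starts at $z(0)=0$.

The authors of [1] studied the set $\mathcal M_k$ of parameters for which node $k$ is bounded along the critical orbit. Their simulations suggested that edge placement determines which of these sets coincide, that weights mainly change their shapes, and that denser networks are more synchronized. They asked for conditions under which the sets are nested, and for escape radii in further classes of networks.

The rigorous results on synchronization that we know of concern very small networks. Nesting appears for particular three-node models in [1, 2], and for a signed three-node feed-forward family in [5]. Two-node networks, including transitions between synchronized and desynchronized behavior, are analyzed in [4].

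Escape radii are known for dominated and feed-forward networks [3], for two nodes [4], and for invertible $W$ [6, Proposition 7]. The last result controls the norm of the whole state, but does not say which nodes escape.

Our main result, Theorem 2.3, gives generic nesting and node-wise escape radii on every graph. Theorem 2.6 describes how the clusters depend on the weights, and Theorem 2.9 shows that genericity is needed from four nodes on. Sections 2.5 and 2.6 treat the two classes simulated in [1]: unit weights and thresholded connectomes.

## 2 Node-wise nesting and clusters in CQNs

### 2.1 Definitions

**Definition 2.1** ([1]). The *node-wise equi-M set* $\mathcal M_k$ is the set of $c$ for which $z_k$ is bounded along the critical orbit. Nodes $i,j$ are *M-synchronized* if $\mathcal M_i=\mathcal M_j$. The equivalence classes are the *M-clusters*.

Let $G$ be a directed graph. Loops are allowed and count as cycles.

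**Definition 2.2.** A strongly connected component of $G$ is *cyclic* if it contains a cycle. For a node $j$:

- $U(j)$ consists of $j$ and all nodes with a directed path to $j$;
- $I(j)$ is the set of cyclic components contained in $U(j)$;
- $r(j)$ is the largest number of nodes of $U(j)$ that can be covered by disjoint cycles.

The nodes of $U(j)$ evolve independently of the others. We consider two families of weights on $G$.

- **Free weights.** Each edge carries its own real variable.
- **Connectome weights.** Here $G$ is symmetric and has all loops. The loops have weight $1$, and each pair of opposite edges carries one real variable.

We often use the inputs $u=Wz$, which satisfy

$$u(t+1)=Wu(t)^2+cW\mathbf 1. \tag{1}$$

Since $z_k(t+1)=u_k(t)^2+c$, the sequence $z_k$ is bounded exactly when $u_k$ is. Replacing $W$ by $aW$, with $a\ne0$, multiplies every $\mathcal M_k$ by $a^{-2}$. We write $\mathcal M$ for the classical Mandelbrot set of $f_c(z)=z^2+c$.

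### 2.2 Effects of edge placement on M-clusters

**Theorem 2.3.** *For every graph $G$ and either family of weights, there is a nonzero integer polynomial $P_G$ in the weights such that the following hold whenever $P_G(W)\neq0$.*

*(a) For every $c$, every initial condition and every node $j$, either all nodes of $U(j)$ are bounded, or there is $\theta>1$ such that*
$$\max_{0\le i<r(j)}|z_j(t+i)|\ge\theta^{2^t}\quad\text{for all large }t.$$

*(b) All nodes of a cyclic component $C$ have the same equi-M set $\mathcal M_C$, and*
$$\mathcal M_j=\bigcap_{C\in I(j)}\mathcal M_C ,$$
*where an empty intersection is $\mathbb C$. In particular, $\mathcal M_j\subseteq\mathcal M_k$ whenever there is a directed path from $k$ to $j$.*

*(c) If $I(j)\ne\emptyset$, then $\mathcal M_j$ is compact, and there is $R$, depending only on $W$, such that $\mathcal M_j=\{c:|z_j(t)|\le R\text{ for all }t\}$.*

We call weights with $P_G(W)\ne0$ *nondegenerate*. They form an open set of full measure. If $r(j)<|U(j)|$, the weight matrix on $U(j)$ is singular for all weights, so the theorem includes networks that invertibility arguments cannot reach.

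For the proof, fix $j$ and discard the nodes outside $U(j)$. If $r=r(j)=0$, the graph is acyclic and every orbit is eventually constant. We therefore assume $r\ge1$, and fix a family $\mathcal F$ of disjoint cycles covering $r$ nodes. For connectome weights, we take $\mathcal F$ to be the loops.

***Delay coordinates.*** We first remove the singularity of $W$ by reading different nodes at different times. The offsets come from the assignment problem, as in Pryce's analysis of differential-algebraic equations [8].

**Lemma 2.4.** *There are integers $p_k\ge q_k\ge0$ such that:*

1. *$p_k\ge q_l+1$ for each edge $l\to k$, with equality on the edges of $\mathcal F$;*
2. *$p_k=q_k$ for nodes outside $\mathcal F$;*
3. *$\sum_k(p_k-q_k)=r$.*

*Proof.* Give the pair $(k,l)$ score $1$ if $l\to k$ is an edge. Give $(k,k)$ score $0$ if $k$ has no loop, and forbid all other pairs. The score of an allowed permutation is the number of nodes covered by a family of disjoint cycles of $G$. Thus $\mathcal F$, extended by the identity, is optimal. By maximality, nodes outside $\mathcal F$ have no loops.

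Egerváry's duality theorem [7, Chapter 17] gives integers $p_k,q_l$ such that $p_k-q_l$ is at least the score of each allowed pair, with equality along an optimal permutation. Summing these equalities gives property 3. Finally, add a common constant to make all the integers nonnegative. ∎

Over any field containing the weights, call $x=(x_k(s))_{s\ge q_k}$ a *trajectory* if

$$x_k(s)=\sum_lW_{kl}\,x_l(s-1)^2\qquad\text{for all }k\text{ and all }s\ge p_k. \tag{2}$$

Property 1 ensures that the right side is defined. The *state* of $x$ is the list of $r$ numbers

$$\xi=(x_k(s))_{q_k\le s<p_k}.$$

By induction on $s$, each state determines exactly one trajectory, and $x_k(s)=\phi_{k,s}(\xi)$ for a polynomial $\phi_{k,s}$ with coefficients in $\mathbb Z[W]$. Give the coordinate $\xi_{k,s}$ degree $2^s$. Then $\phi_{k,s}$ is weighted homogeneous of degree $2^s$.

The shift $(\sigma x)_k(s)=x_k(s+1)$ maps trajectories to trajectories. Consider two conditions.

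- **(N1)** If $\sigma x=0$, then $x=0$.
- **(N2)** If $x_j(q_j)=\dots=x_j(q_j+r-1)=0$, then $x=0$.

Each says that $r$ of the polynomials $\phi_{k,s}$ have no common nonzero root. The substitution $\xi_{k,s}=y_{k,s}^{2^s}$ turns them into $r$ ordinary forms in $r$ variables.

The resultant of such forms is an integer polynomial in their coefficients. Over any algebraically closed field, it vanishes exactly when the forms have a common nonzero root [9]. We obtain integer polynomials $R_1,R_2$ in the weights whose nonvanishing is equivalent to (N1) and (N2), respectively.

***Reduction modulo 2.*** In characteristic $2$, squaring is additive, which makes the cancellation problem linear.

**Lemma 2.5.** *The polynomials $R_1$ and $R_2$ are nonzero modulo $2$.*

*Proof.* For $R_1$, work over $\overline{\mathbb F}_2$, with weight $1$ on $\mathcal F$ and $0$ elsewhere. This matrix belongs to the family under consideration. If $l$ lies on $\mathcal F$ and $l_m$ is its $m$-th successor on its cycle, then property 1 and (2) give

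$$x_{l_m}(s+m)=x_l(s)^{2^m}\qquad(s\ge q_l).$$

If $\sigma x=0$, the left side vanishes for large $m$. Hence $x$ vanishes on $\mathcal F$. By property 2 its state is zero, so $x=0$. Thus $R_1\not\equiv0\pmod 2$.

For $R_2$, regard the variable weights $w$ as indeterminates, and let $\mathbb K$ be an algebraic closure of $\mathbb F_2(w)$. The trajectories over $\mathbb K$ form a vector space $V$ under ordinary addition and the scalar multiplication

$$(\lambda\cdot x)_k(s)=\lambda^{2^s}x_k(s).$$

The quantities $\xi_{k,s}^{1/2^s}$ are linear coordinates, so $\dim V=r$. The shift is additive and satisfies $\sigma(\lambda\cdot x)=\lambda^2\cdot\sigma x$. It is injective because $R_1\ne0$ in $\mathbb K$.

Let $V_0=V$, and let $V_m$ be the subspace defined by $x_j(q_j)=\dots=x_j(q_j+m-1)=0$. Then

$$V_{m+1}=V_1\cap\sigma^{-1}V_m .$$

Once two consecutive subspaces agree, all later ones agree. Hence $V_r=V_{r+1}$, and $\sigma V_r\subseteq V_r$.

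Suppose $V_r\ne0$. An injective Frobenius-semilinear endomorphism of a finite-dimensional space over an algebraically closed field has a basis of fixed vectors [10, §14]. A fixed trajectory is constant in $s$, so we obtain $v\neq0$ with

$$v=Wv^2,\qquad v_j=0. \tag{3}$$

The finite extension $L=\mathbb F_2(w)(v)$ satisfies $L=\mathbb F_2(w)L^2$ by (3). It is therefore separable, and every derivation of $\mathbb F_2(w)$ extends to $L$ [11, Chapters V and VIII].

Take an edge $l\to k$ with $l\ne k$, and let $\partial$ be differentiation with respect to its weight. In either family, this variable occurs exactly once in row $k$. Squares have derivative zero, so the $k$-th equation of (3) gives

$$\partial v_k=v_l^2 .$$

Thus $v_k=0$ implies $v_l=0$. Every node has a path to $j$, so $v=0$, a contradiction. Hence $V_r=0$, which is (N2) over $\mathbb K$. ∎

***Proof of Theorem 2.3.*** Along the critical orbit, (1) gives

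$$u(t)=a(t)c^{2^{t-1}}+\text{lower powers of }c,\qquad a(1)=W\mathbf 1,\quad a(t+1)=Wa(t)^2 .$$

Choose a state coordinate $(k_0,s_0)$ and put $R_3=a_{k_0}(s_0+2)$. The node $k_0$ lies on a cycle, so $R_3$ is positive for positive weights and is a nonzero polynomial. Define $P_G$ as the product of $R_1R_2R_3$ over all $j$ with $r(j)\ge1$. Assume $P_G(W)\ne0$.

For an arbitrary orbit, set

$$\xi(t)=(u_k(t+s))_{q_k\le s<p_k},\qquad \|\xi\|=\max_{k,s}|\xi_{k,s}|^{1/2^s}.$$

Give $c$ degree $1$. Induction using (1) shows that, for $s\ge q_k$,

$$u_k(t+s)=\phi_{k,s}(\xi(t))+\ell_{k,s}(\xi(t),c), \tag{4}$$

where $\ell_{k,s}$ is a polynomial of weighted degree at most $2^s-1$. Here we use that $p_k\ge1$ whenever $k$ has an incoming edge, and that $u_k\equiv0$ otherwise.

By homogeneity and compactness of $\{\|\xi\|=1\}$, there is $0<\alpha\le1$ such that

$$\max|\phi_{k,s}(\xi)|^{1/2^s}\ge2\alpha\|\xi\|$$

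for each of the two lists of polynomials in (N1) and (N2). For these lists, the error in (4) is $O(\|\xi\|^{2^s-1})$ when $\|\xi\|\ge1+|c|$, with a constant depending only on $W$. So there is $R_0\ge2/\alpha^2$ such that the error is at most $(\alpha\|\xi\|)^{2^s}$ when $\|\xi\|\ge R_0(1+|c|)$.

In that range, (N1) and (N2) give, respectively,

$$\|\xi(t+1)\|\ge\alpha^2\|\xi(t)\|^2, \tag{5}$$

$$\max_{0\le i<r}|u_j(t+q_j+i)|\ge\alpha\|\xi(t)\|. \tag{6}$$

If $\|\xi(t)\|<R_0(1+|c|)$ for all $t$, then (4) shows that every node is bounded. Otherwise, from some time on, $\alpha^2\|\xi(t)\|$ is at least $2$ and is at least squared at each step. Then (6) gives the growth in (a).

By (a), $\mathcal M_j$ is the set of parameters for which all of $U(j)$ is bounded. If the cyclic components in $U(j)$ are bounded, so are the remaining nodes, because they span an acyclic graph. This proves (b).

Since $R_3\ne0$, the critical orbit satisfies $\|\xi(2)\|\ge\gamma|c|^2$ for some $\gamma>0$ and all large $|c|$. This eventually exceeds $R_0(1+|c|)$, so $\mathcal M_j$ is bounded.

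For $c\in\mathcal M_j$, the states $\xi(t)$ are therefore bounded uniformly in $c$ and $t$. By (4), so is $u_j(t)$ for $t\ge q_j$. The finitely many earlier values are polynomials in $c$. This gives $R$, and the resulting description shows that $\mathcal M_j$ is closed. ∎

### 2.3 Effects of edge weights on M-clusters

By Theorem 2.3, nodes with the same set $I(j)$ are generically synchronized. Other nodes may synchronize as well, depending on the weights.

Let $N_{\max}$ be the number of distinct sets $I(j)$. Let $N_{\min}$ be the number of these sets having at most one element.

**Theorem 2.6.** *Give $G$ free positive weights.*

*(a) For almost all weights, the number of M-clusters lies between $N_{\min}$ and $N_{\max}$.*

*(b) On a set of weights of positive measure, $\mathcal M_i\subseteq\mathcal M_j$ holds if and only if $I(j)\subseteq I(i)$. For these weights there are $N_{\max}$ clusters.*

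*(c) On a set of weights of positive measure, there are $N_{\min}$ clusters.*

*(d) The partition into clusters is the same for almost all weights if and only if $|I(j)|\le1$ for every node $j$.*

Part (b) shows that Theorem 2.3 lists all the inclusions that the graph forces. Call a cyclic component $C$ *primary* if $I(j)=\{C\}$ for $j\in C$.

**Lemma 2.7.** *In either family, let $C\ne C'$ be primary components. Suppose each node of $C$ receives an edge of variable weight. Then $\mathcal M_C\ne\mathcal M_{C'}$ for almost all positive weights.*

*Proof.* Let $U=U(j)$ for $j\in C$. For $c\ge0$ the critical orbit is nondecreasing. It is bounded on $U$ exactly when some $z\ge0$ satisfies $F(z)\le z$ on $U$. For nondegenerate weights, it follows that

$$\rho_C:=\sup_{z\ge0}\ \min_{k\in U}\big(z_k-(Wz)_k^2\big)=\max(\mathcal M_C\cap\mathbb R).$$

This is a measurable function of the weights. It is positive, as one sees by taking $z$ small and constant.

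Multiply the variable weights of all edges ending in $C$ by $\lambda>0$. This leaves $\rho_{C'}$ unchanged. Suppose that $\lambda'<\lambda$ both give nondegenerate weights, and let $z>0$ be the limit on $U$ of the critical orbit at $\lambda$ and $c=\rho_C(\lambda)$. At $\lambda'$ we have $F(z)_k<z_k$ for every $k\in C$.

The nodes of $U\setminus C$ span an acyclic graph and receive no input from $C$, so their limiting values are polynomials in $c$. Increase $c$ slightly, and replace these coordinates of $z$ by their new limits. The inequality $F(z)\le z$ still holds. Hence $\rho_C(\lambda')>\rho_C(\lambda)$.

Each such ray therefore contains at most one nondegenerate point with $\rho_C=\rho_{C'}$. Fubini's theorem completes the proof. ∎

**Lemma 2.8.** *Let $W=W^0+E$, where $W^0$ has entries at least $1$ on a nonempty union $\Gamma$ of disjoint cycles and vanishes elsewhere. Suppose $\sum_l|E_{kl}|\le1/8$ for all $k$. If some coordinate of the critical orbit ever exceeds $32$ in modulus, then $\max_{k\in\Gamma}|z_k(t)|\to\infty$.*

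*Proof.* Put $m(t)=\max_k|z_k(t)|$. Call $t$ *good* if $m(t)\ge\max(4,4\sqrt{|c|})$ and the maximum is attained on $\Gamma$.

One step after a good time, the successor of a maximizing node has modulus at least $(7m/8)^2-m^2/16=45m^2/64$. Nodes outside $\Gamma$ have modulus at most $5m^2/64$. Thus $t+1$ is good and $m(t+1)\ge2m(t)$.

If $|c|\ge16$, then $t=1$ is good. If $|c|<16$, take the first $t$ with $m(t)>32$. At that time, nodes outside $\Gamma$ have modulus at most $(32/8)^2+|c|<32$, so $t$ is good. ∎

*Proof of Theorem 2.6.* (a) The upper bound follows from Theorem 2.3(b). The lower bound follows from Lemma 2.7, since each $\mathcal M_C$ is compact, whereas $\mathcal M_j=\mathbb C$ when $I(j)=\emptyset$.

(b) In each cyclic component $C$, choose a cycle $\Gamma_C$. Choose distinct numbers $\lambda_C\in[1,3/2]$. Let $W^0$ have weight $\sqrt{\lambda_C}$ on $\Gamma_C$ and zero elsewhere. Along its critical orbit, $\lambda_Cz_k$ follows $f_{\lambda_Cc}$ for each $k\in\Gamma_C$.

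The point $-3/4$ lies on $\partial\mathcal M$. At every other point of $(-5/4,1/4)$, the critical orbit converges to an attracting cycle of period $1$ or $2$, and this is an open condition in $\mathbb C$. For $C'\ne C$,

$$-\tfrac34\,\lambda_{C'}/\lambda_C\in[-\tfrac98,-\tfrac12]\setminus\{-\tfrac34\}.$$

We can therefore choose $c_C$ near $-3/(4\lambda_C)$ such that $\lambda_Cc_C\notin\mathcal M$, while $f_{\lambda_{C'}c_C}$ has an attracting cycle of period $1$ or $2$ for every $C'\ne C$. We claim that, for nondegenerate $W$ near $W^0$,

$$c_C\in\mathcal M_j\iff C\notin I(j). \tag{7}$$

If $C\in I(j)$, the critical orbit of $W^0$ at $c_C$ exceeds $32$ on $U(j)$ at some finite time. This persists near $W^0$. Lemma 2.8 and Theorem 2.3 then give $c_C\notin\mathcal M_j$.

Suppose $C\notin I(j)$, and let $L$ be twice a common multiple of the cycle lengths. For $W^0$, the map $F^L$ on $U(j)$ acts separately on each coordinate of the chosen cycles and is constant in the other coordinates. The orbit of $0$ under $F^L$ converges to an attracting fixed point. It therefore enters a ball whose closure is mapped into its interior, and this also persists near $W^0$.

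This proves (7). Together with Theorem 2.3(b), it gives the stated equivalence. Every neighborhood of $W^0$ contains an open set of positive weights, so (b) follows.

(c) Choose cycles only in the primary components, and give them the weights $16,16^2,16^3,\dots$ in $W^0$. Let $W$ be positive and nondegenerate, with absolute row sums of $W-W^0$ at most $1/8$.

If $I(j)\ne\emptyset$, let $C$ be the primary component in $I(j)$ with the largest weight $a$. On $U(j)$, the matrix $W/a$ satisfies Lemma 2.8 with $\Gamma=\Gamma_C$, because $1/16+1/128\le1/8$. So if $C$ is bounded, all of $U(j)$ is bounded. Hence $\mathcal M_j=\mathcal M_C$. There are at most $N_{\min}$ clusters, and (a) gives equality almost everywhere in this region.

(d) The condition is equivalent to $N_{\min}=N_{\max}$. When it holds, (a) shows that the clusters are almost always the classes of nodes with equal $I(j)$. When it fails, (b) and (c) give different partitions. ∎

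### 2.4 Exceptional weights in low-dimensional CQNs

One might hope that positive weights prevent cancellation altogether. This holds in the three-node setting classified numerically in [1], but fails with one more node.

**Theorem 2.9.**

*(a) If $n\le3$ and $W\ge0$, then $\mathcal M_j\subseteq\mathcal M_k$ whenever $W_{jk}>0$.*

*(b) For all sufficiently small $\varepsilon>0$, the strictly positive matrix*

$$W_\varepsilon=\begin{pmatrix}5&0&0&0\\0&4&0&0\\25&16&0&0\\0&0&0&0\end{pmatrix}+\varepsilon\begin{pmatrix}1/5\\1/4\\2\\1\end{pmatrix}\begin{pmatrix}25&16&1&1\end{pmatrix}$$

*satisfies $\mathcal M_4\not\subseteq\mathcal M_1$.*

*(c) There is a strongly connected network with all loops and unit weights that has more than one M-cluster.*

*Proof.* (a) Suppose $z_1$ is bounded, so that $u_1$ is bounded too. If at most one other node feeds node $1$, the conclusion is immediate.

Otherwise $W_{12},W_{13}>0$ and $W_{12}z_2+W_{13}z_3=O(1)$. It follows that $u_2=\alpha z_2+O(1)$ and $u_3=\beta z_2+O(1)$ for real constants $\alpha,\beta$. The same bound one step later gives

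$$(W_{12}\alpha^2+W_{13}\beta^2)\,z_2^2=O(1+|z_2|).$$

If $(\alpha,\beta)\ne(0,0)$, this bounds $z_2$. If $\alpha=\beta=0$, then $u_2$ is bounded, and again so is $z_2$. In both cases $z_3$ is bounded as well.

(b) The proof is in Appendix A.

(c) Take $\varepsilon$ rational in (b), and rescale $W_\varepsilon$ to an integer matrix $B$ with all entries at least $2$. Choose $N\ge\max B_{kl}$. Replace node $k$ by copies $(k,i)$, with $i\in\mathbb Z/N$. Draw a unit edge from $(l,i-a)$ to $(k,i)$ whenever $0\le a<B_{kl}$.

This graph has all loops and is strongly connected. By induction, every copy of $k$ follows the critical orbit of node $k$ for $B$. So the copies of nodes $1$ and $4$ are not synchronized. ∎

### 2.5 M-synchronization in networks with unit weights

A generic theorem says nothing about one prescribed matrix. We give two criteria that apply to unit weights.

***A parity test.*** The first is Kalman's observability rank condition, taken modulo $2$.

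**Proposition 2.10.** *Let $W$ be the weight matrix on $U(j)$, with integer entries, and let $m=|U(j)|$. If the rows $e_j^T,e_j^TW,\dots,e_j^TW^{m-1}$ are linearly independent modulo $2$, then $\mathcal M_j\subseteq\mathcal M_k$ for all $k\in U(j)$.*

*Proof.* Use the offsets $p_k=1$, $q_k=0$, so that the state is $u(t)$. Then

$$\phi_{j,i}(u)\equiv\big((W^iu)_j\big)^{2^i}\pmod2 .$$

The forms with $0\le i<m$ have no common nonzero root over $\overline{\mathbb F}_2$, so their resultant is odd. The derivation of (6) uses only this nonvanishing, and applies with $m$ in place of $r$. Hence $u$ is bounded whenever $u_j$ is. ∎

For node $3$ of the five-node example in [1, Section 2.1], these rows modulo $2$ are $00100$, $11101$, $00110$, $11110$ and $01111$. They are independent, so $\mathcal M_3$ is contained in all the other node-wise sets. The equality $\mathcal M_2=\mathcal M_4=\mathcal M_5$ observed there follows from Theorem 2.9(a).

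***High edge density.*** Let $J$ be the all-ones matrix. Write $\|\cdot\|_s$ for the unnormalized $\ell^s$ norm and for the induced operator norm.

**Theorem 2.11.**

*(a) Suppose $W=d(J/n+E)$ with $d\ne0$. If $\|E\|_s\le1/40$ and $\|E\mathbf 1\|_s\le1/40$ for some $1\le s\le\infty$, then all nodes are M-synchronized.*

*(b) Take $n$ nodes with loops, include every other directed edge independently with probability $p$, and use unit weights. If $np\ge e^{5\sqrt{\log n}}$, then all nodes are M-synchronized with probability tending to $1$.*

*Proof.* (a) Rescale so that $d=1$. Let $\mu$ be the mean of the coordinates of $z$, and put $e=Ez$ and $m=\max(1,|\mu|)$. Then $u=\mu\mathbf 1+e$. We prove that

$$\|e\|_s\le m/20 \tag{8}$$

along the critical orbit. This holds at $t=1$, when $z=c\mathbf 1$.

Assume (8), and use primes for the next time step. The vector $f=2\mu e+e^2$ satisfies $\|f\|_s\le m^2/9$, and

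$$\mu'=\mu^2+c+\operatorname{mean}(f),\qquad e'=(\mu^2+c)E\mathbf 1+Ef .$$

We claim that $m^2\le\frac92m'$. If $|c|\le3$, this is trivial for $m=1$, and otherwise follows from $|\mu'|\ge\frac89m^2-3$. If $|c|>3$, we include $|\mu|\ge|c|$ in the induction. Then $|\mu'|\ge\frac59|\mu|^2\ge|c|$, which gives the claim and continues the induction.

Consequently $\|f\|_s\le m'/2$, and

$$\|e'\|_s\le\frac{|\mu'|+2\|f\|_s}{40}\le\frac{m'}{20}.$$

This proves (8). Thus $|u_k-\mu|\le m/20$ for every $k$, so each $u_k$ is bounded exactly when $\mu$ is.

(b) Put $E=(W-pJ)/(np)$ and $\eta=4\sqrt{\log n/(np)}$. We use the matrix Bernstein inequality [13, Theorem 1.6]. For a sum $Z$ of independent centered $n\times n$ matrices of norm at most $1$, with $\|\mathbb E ZZ^*\|_2,\|\mathbb E Z^*Z\|_2\le v$, it states that

$$\mathbb P(\|Z\|_2\ge x)\le2n\exp\!\Big(-\frac{x^2}{2v+2x/3}\Big).$$

Apply it to $Z=W-\mathbb EW$, with $v=np$ and $x=3\sqrt{np\log n}$. Apply its scalar version to each row sum of $Z$. Since $\mathbb EW-pJ=(1-p)I$, with probability tending to $1$ we have

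$$\|E\|_2\le\eta,\qquad\|E\mathbf 1\|_\infty\le\eta,\qquad\|E\|_\infty\le2+\eta\le3 .$$

Take $s=\sqrt{\log n}$, so that $\eta\le4se^{-5s/2}$. Riesz–Thorin interpolation gives

$$\|E\|_s\le3\eta^{2/s}\le3e^{-5}+o(1)<1/40 .$$

Also $\|E\mathbf 1\|_s\le n^{1/s}\eta=e^s\eta\to0$. Part (a) applies. ∎

### 2.6 M-synchronization in thresholded connectomes

The tractography networks of [1] have the form $I+A$, where $A$ is symmetric and nonnegative with zero diagonal. The authors deleted the weights below a moving threshold and counted the clusters numerically. Generically, the clusters can be read directly from the thresholded graph.

**Corollary 2.12.** *Fix an undirected graph, let $A$ have positive weights on its edges, and obtain $A_\tau$ by deleting the weights smaller than $\tau$. For almost every $A$, and simultaneously for all $\tau$, the M-clusters of $I+A_\tau$ are exactly:*

- *the connected components of the thresholded graph that have at least two nodes;*
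- *one further cluster consisting of all isolated nodes, if there are any.*

*Proof.* Fix a subgraph, with connectome weights. Theorem 2.3 synchronizes each connected component, and every isolated node has equi-M set $\mathcal M$. All components are primary. By Lemma 2.7, a component with at least two nodes almost always has a different equi-M set from every other component.

There are finitely many subgraphs, and each excludes a null set of matrices $A$. Outside their union, the conclusion holds at every threshold. ∎

The count therefore equals $1$ while the graph is connected, exceeds $1$ once it breaks apart, and returns to $1$ when no edges remain. This is the rise and fall anticipated in [1].

## 3 Discussion

### 3.1 General comments on nesting and clustering

For generic weights, the graph determines a family of inclusions between the node-wise sets, and it forces no others. For positive weights, it determines the entire cluster partition precisely when no node is driven by two different cyclic components. Theorem 2.3(a) holds for every initial condition, so it also gives nesting of the node-wise sets of bounded orbits from which the uni-Julia sets of [1] are defined.

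These results have limitations. We prove that the radius $R$ exists, but give no practical estimate for it. Corollary 2.12 holds with probability one for weights having a joint density, but does not certify a particular data set. We do not know whether two nodes of a strongly connected positive network can have equi-M sets differing by a set of positive area. We also do not claim that the density in Theorem 2.11(b) is optimal.

### 3.2 Connections with other models and methods

Theorem 2.3 is a form of observability, in which one node detects escape anywhere upstream. Related generic results are due to Joly [15], for general coupled vector fields, and to Berry and Sauer [16], who show that bottlenecks can prevent the reconstruction of upstream trajectories. Here only the edge weights may vary, and bottlenecks do not prevent the detection of escape.

Reduction modulo $2$ has a precedent in Gleason's proof that the centers of hyperbolic components of $\mathcal M$ are simple roots (see [12]). Estimate (5) is a weighted version of the standard escape estimate for regular polynomial endomorphisms. The construction in Appendix A is motivated by the stable manifolds at infinity of Bedford and Jonsson [14]. Theorem 2.11 uses the familiar principle that a large spectral gap damps deviations from the diagonal [17].

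## Appendix A: proof of Theorem 2.9(b)

Put $x=5u_1$, $y=4u_2$ and $h=u_4$. The form of $W_\varepsilon$ gives

$$x=25z_1+h,\qquad y=16z_2+h,\qquad u_3=x+y .$$

With primes denoting the next time step,

$$\begin{aligned}
h'&=\varepsilon\big(h^2+2(x^2+xy+y^2)+43c\big),\\
x'&=x^2+25c+h',\\
y'&=y^2+16c+h'.
\end{aligned}\tag{9}$$

We will find $c$ for which $x$ escapes while $y/x$ stays so close to the primitive cube roots of unity that $x^2+xy+y^2$ remains bounded.

We use the following facts from [12]. The complement of $\mathcal M$ is connected, and there is a conformal map $\Phi:\mathbb C\setminus\mathcal M\to\mathbb C\setminus\overline{\mathbb D}$ with $\Phi(c)/c\to1$ at infinity. Locally uniformly outside $\mathcal M$,

$$f_c^t(0)/\Phi(c)^{2^{t-1}}\to1 .$$

The function $g=\log|\Phi|$, extended by zero on $\mathcal M$, is continuous.

***Choice of a base parameter.*** Choose $c_1$ with $16c_1\notin\mathcal M$ and $16c_1$ close to $-3/4$. Then $25c_1$ is close to $-75/64$, so it lies in the disc $|c+1|<1/4$, which is contained in $\mathcal M$. Thus $g(25c)-g(16c)$ is negative at $c_1$ and positive for large $|c|$.

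Follow a path from a large parameter to $c_1$ within $\{16c\notin\mathcal M\}$, and let $c_2$ be the first zero of this difference. Then $g(25c_2)=g(16c_2)>0$. Hence

$$\varrho(c)=\Phi(16c)/\Phi(25c)$$

is holomorphic near $c_2$, and $|\varrho(c_2)|=1$. It is nonconstant there, because $|\varrho|<1$ at the preceding points of the path.

The iterated square roots of $e^{2\pi i/3}$ are dense in the unit circle. By the open mapping theorem, we can choose $c_0$ near $c_2$ such that $b=\varrho'(c_0)/\varrho(c_0)\ne0$ and

$$\omega_t=\varrho(c_0)^{2^{t-1}}$$

is a primitive cube root of unity for all large $t$. Define

$$\delta_t=y(t)-\omega_tx(t),\qquad\psi_t=x(t)\,\delta_t,\qquad B=25(|c_0|+1)+1,\qquad K=2B+2 .$$

We construct, for all large $t$, nested bounded open sets $D_t\subset\{|c-c_0|<1\}$ with these properties:

1. On $\overline{D_t}$, we have $|x(t)|\ge K$, $|h(t)|\le1$ and $|\psi_t|\le K$.
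2. On $\partial D_t$, we have $|\psi_t|=K$.
3. The polynomial $\psi_t$ has a zero in $D_t$.

***The first set.*** For $\varepsilon=0$, we have $h=0$, $x(t)=f_{25c}^t(0)$ and $y(t)=f_{16c}^t(0)$. At $c=c_0+2^{1-t}\zeta$, uniformly for $|\zeta|\le1/|b|$,

$$|x(t)|\to\infty,\qquad\frac{y(t)}{\omega_tx(t)}\to e^{b\zeta}.$$

The function $e^{b\zeta}-1$ vanishes at the center of this disc and nowhere on its boundary. By Rouché's theorem, for some large $T$ there is a closed disc $\Delta$ around $c_0$, of radius less than $1$, such that $|x(T)|>K$ on $\Delta$, $|\psi_T|>K$ on $\partial\Delta$, and $\psi_T$ has a zero in $\Delta$.

Fix this $T$. These three properties, and the bound $|h(T)|\le1$, persist for all sufficiently small $\varepsilon$. Fix such an $\varepsilon\le1/(6K)$, and put

$$D_T=\{c\in\Delta:|\psi_T|<K\}.$$

***The inductive step.*** On $\overline{D_t}$ we have $|\delta_t|\le1$, and

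$$|x^2+xy+y^2|=\big|\delta_t^2+(\omega_t-\overline{\omega}_t)\psi_t\big|\le1+2K .$$

By (9), it follows that

$$|h(t+1)|\le\varepsilon(3+4K+2B)\le1,\qquad|x(t+1)|\ge|x(t)|^2-B\ge2|x(t)| .$$

Since $\omega_{t+1}=\omega_t^2$ and $y^2-\omega_t^2x^2=\delta_t^2+2\omega_t\psi_t$, we also have

$$|\delta_{t+1}-2\omega_t\psi_t|\le1+2B=K-1 .$$

Thus $|\delta_{t+1}|\ge K+1$ on $\partial D_t$, whereas $|\delta_{t+1}|\le K-1$ at a zero of $\psi_t$. By the minimum modulus principle, $\delta_{t+1}$ has a zero in $D_t$. Moreover, $|\psi_{t+1}|>K$ on $\partial D_t$. The set

$$D_{t+1}=\{c\in D_t:|\psi_{t+1}|<K\}$$

therefore has properties 1–3.

The nested nonempty compact sets $\overline{D_t}$ have a common point $c_*$. At $c_*$, the input $u_4=h$ is bounded, while $5u_1=x$ tends to infinity. Hence $c_*\in\mathcal M_4\setminus\mathcal M_1$. ∎
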